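\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\Lg}{\mathcal L}
\newcommand{\N}{\mathcal N}
\newcommand{\Rr}{\mathcal R}
\newcommand{\Sy}{\mathcal S}
\newcommand{\m}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}

\title{The frequency spectrum of one colony determines a generic structured coalescent}
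\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a population divided into $d$ colonies, of which only one is sampled. We prove that, for almost every choice of the coalescence and migration rates, the expected folded site-frequency spectrum of a large enough finite sample determines the whole model. It gives the number of unsampled colonies, their sizes and all migration rates, including the rates between two unsampled colonies. No other model with at most $d$ colonies has the same spectrum, and no other generic model of any size has the same spectra for all sample sizes. The genericity conditions are explicit, and the parameters are read from the asymptotics of the spectrum at low frequencies.

We also prove the two conjectures of Cordero, Mellis and Schertzer on the spectrum under fast migration and large samples. Their limit, in which every colony is sampled, is shown to determine all the rates without any genericity assumption.
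\end{abstract}

\maketitle

\noindent{\slshape\bfseries MSC 2020.} Primary: 60J90; Secondary: 60J60; 92D10; 35R30

\noindent{\slshape\bfseries Keywords.} Structured coalescent; site-frequency spectrum; identifiability; ghost populations; coagulation equations

\section{Introduction}

Genetic samples are collected in a few places, while the populations they come from usually extend much further. The structured coalescent \cite{Not} describes the genealogy of a sample from a population divided into colonies. Its parameters are commonly estimated from the site-frequency spectrum (SFS), which counts mutations according to their number of carriers. A basic question is therefore how much of the structure the spectrum retains.

Several classical results suggest that it retains little. For a fixed sample size, fast migration reduces the genealogy to Kingman's coalescent \cite{NK}, an effect known as the collapse of structure. Unsampled colonies, called \emph{ghosts}, distort the estimates obtained for the sampled ones \cite{Bee,Sla}. The law of the coalescence time of two genes can always be reproduced by a single population of varying size \cite{Maz}. Three genes separate an island model from a change of size, provided that their coalescence times are known \cite{Gru}.

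For a single population, identifiability from the expected SFS is well understood. It fails for general size histories \cite{MFP} and holds for natural piecewise-defined families \cite{BS}; see \cite{SKS} for multiple mergers. We know of no corresponding theorem for continuous migration with ghosts. The practical consequences of confounding between structured models are reviewed in \cite{Gut}.

This paper starts from the work of Cordero, Mellis and Schertzer \cite{CMS}. They let the sample size grow with the migration rates, and prove that the block configurations converge to the solution of a multi-dimensional coagulation equation. Their motivation is the expectation that the spectrum of a large sample escapes the collapse of structure. They state two conjectures on its limit, with all colonies sampled.

We show that the spectrum retains far more. Our main result, Theorem~\ref{thm:main}, states that a large sample from a \emph{single} colony generically determines the number of colonies, every coalescence rate and every migration rate. It holds for the structured coalescent itself, at any migration strength, and it uses only the expected number of segregating sites as a function of the sample size. We also prove the conjectures of \cite{CMS} (Theorem~\ref{thm:conv}) and show that the limit determines all the rates (Theorem~\ref{thm:lim}).

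The proof begins with an observation that goes back to Wright \cite{Wri}: immigration sets the exponent of the allele frequency density near zero. With ghosts, this exponent varies with their hidden allele frequencies. Operators with such variable weights are studied by Epstein and Mazzeo \cite{EM}. We encode the exponents by a distribution on the line, in the spirit of Schulze's continuous asymptotics \cite{Sch}, and study its singularities by corner expansions in the spirit of \cite{Kon}. A logarithmic correction related to the one we use appears in Burden's small-rate expansion for multi-type Feller diffusions \cite{Bur}. All the estimates needed for Theorem~\ref{thm:main} are proved here.

Section~\ref{sec:model} contains the model and the statements. Section~\ref{sec:exp} constructs the distribution of exponents, and Section~\ref{sec:sing} describes its singularities. In Section~\ref{sec:proof} we recover the parameters from them. The two theorems on fast migration are proved in Appendix~\ref{app}.

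\section{Model and main results}\label{sec:model}

\subsection{The model}
A \emph{model} is a triple $\m=(d,\alpha,W)$, where $\alpha\in(0,\infty)^d$ and $W=(w_{ij})$ is the generator of an irreducible Markov chain on $[d]=\{1,\dots,d\}$. Given $\mathbf n\in\mathbb N_0^d$, the structured coalescent starts with $n_i$ singleton blocks in colony $i$. Each block moves from $i$ to $j\ne i$ at rate $w_{ij}$, and each pair of blocks in colony $i$ merges at rate $\alpha_i$. Thus $1/\alpha_i$ is the size of colony $i$. The \emph{configuration} of a block is the vector $\mathbf k$ that counts its elements, or leaves, according to the colony where they were sampled.

We write $e_i$ for the unit vectors, $\one=(1,\dots,1)$, and $|x|=\sum_i|x_i|$.

\subsection{The site-frequency spectrum}
For $\mathbf k\notin\{0,\mathbf n\}$, let $B_{\mathbf n}(\mathbf k)$ be the integral over time of the number of blocks with configuration $\mathbf k$. Mutations fall on the branches at rate $\theta$. Given the tree, the numbers of mutations with configuration $\mathbf k$ are independent Poisson variables with means $\theta B_{\mathbf n}(\mathbf k)$. These numbers form the SFS.

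Suppose that only colony $1$ is sampled, and put
\[
f_n(k)=\E B_{ne_1}(ke_1),\qquad \ell_n=\sum_{k=1}^{n-1}f_n(k).
\]
Then $\theta\ell_n$ is the expected number of segregating sites. Subsampling gives
\begin{equation}\label{eq:sub}
\ell_m=\sum_{k=1}^{n-1}f_n(k)\Bigl(1-\frac{\binom km+\binom{n-k}m}{\binom nm}\Bigr),\qquad 2\le m\le n .
\end{equation}
Hence the folded spectrum $f_n(k)+f_n(n-k)$ of one sample of size $n$ determines $\ell_2,\dots,\ell_n$.

\subsection{Identifiability from one colony}
Introduce the scaled rates
\[
M_{ij}=\frac{2w_{ij}}{\alpha_i}\quad(i,j\in[d]),\qquad b_j=M_{1j}\quad(j\ge2),\qquad b_S=\sum_{j\in S}b_j\quad(S\subseteq\{2,\dots,d\}).
\]
The rows of $M$ sum to zero.

\begin{definition}
A model is \emph{generic} if the following conditions hold.
\begin{itemize}
\item[(G1)] All $b_j$ are positive, and the migration graph restricted to $\{2,\dots,d\}$ is strongly connected.
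\item[(G2)] The $2^{d-1}$ numbers $b_S$ are distinct modulo $1$.
\item[(G3)] The ratios $r_j=M_{j1}/M_{1j}$, $j\ge2$, are distinct.
\end{itemize}
\end{definition}

For each $d$, Lebesgue-almost every choice of the $d^2$ rates is generic.

\begin{theorem}[One colony suffices]\label{thm:main}
There are integers $n_0(1)\le n_0(2)\le\cdots$ with the following property. Let $\m$ be a generic model with $d\ge2$ colonies, and let $\m'$ be a model with $d'$ colonies. Assume that $d'\le d$ or that $\m'$ is generic. If
\[
\ell_n(\m)=\ell_n(\m')\qquad\text{for } 2\le n\le n_0(\max(d,d')),
\]
then $d'=d$, and $\m'$ is obtained from $\m$ by permuting the colonies $2,\dots,d$.
\end{theorem}

By \eqref{eq:sub}, the hypothesis holds as soon as the expected folded spectra agree for one sample size $n\ge n_0(\max(d,d'))$. If $\theta$ is unknown, the theorem determines $\alpha/\theta$ and $W/\theta$. This is all one can ask for, since the unit of time is arbitrary.

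\begin{remark}[Scope]
The theorem concerns exact expectations. The integer $n_0$ comes from Hilbert's basis theorem and is not explicit. We claim no rate of estimation; such rates are poor already for one population \cite{TS}. Condition (G1) requires every ghost to send migrants directly to the sampled colony, so long stepping-stone chains are not covered. Finally, we do not exclude that a generic model is mimicked by a non-generic one with strictly more colonies.
\end{remark}

\subsection{Fast migration and large samples}
We now use the setting of \cite{CMS}. The migration rates are $Kw_{ij}$ with $K\to\infty$. The sample has size $n_K$, and the fraction taken from colony $i$ tends to $\beta_i>0$. In the \emph{critical regime}, $n_K/K\to c\in(0,\infty)$ and we set $s_K=1$. In the \emph{large sampling regime}, $n_K/K\to\infty$ and we set $s_K=n_K/K$.

Let $\mu_i^K(t)$ be the measure that gives mass $1/K$ to the point $\mathbf k/s_K$ for each block of configuration $\mathbf k$ present in colony $i$ at time $t/K$. Theorems 2.4 and 2.5 of \cite{CMS} state that, on compact subintervals of $(0,\infty)$ and for the weak topology, $(\mu_i^K)_i$ converges to the solution $(u_i)_i$ of
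\begin{equation}\label{eq:coag}
\partial_tu_i=\alpha_i\Bigl(\tfrac12u_i\star u_i-u_i(t,\R_+^d)\,u_i\Bigr)+\sum_jw_{ji}u_j .
\end{equation}
The initial condition is that $\int(1-e^{-\lambda\cdot x})u_i(t,dx)\to z_i$ as $t\to0$, for all $\lambda>0$, where
\begin{equation}\label{eq:z}
z_i=c\beta_i(1-e^{-\lambda_i})\quad\text{(critical)},\qquad z_i=\beta_i\lambda_i\quad\text{(large sampling)}.
\end{equation}
Put
\[
\B^K=\sum_{\mathbf k}B_{\mathbf n}(\mathbf k)\,\delta_{\mathbf k/s_K},\qquad \B^\infty=\sum_i\int_0^\infty u_i(t,\cdot)\,dt .
\]
In the large sampling regime, $\B^\infty$ is the potential measure of a multi-type Feller diffusion \cite[Thm.~2.7]{CMS}. The next theorem proves Conjectures 1 and 2 of \cite{CMS} and their critical counterparts.

\begin{theorem}[Convergence]\label{thm:conv}
In both regimes, $\B^\infty$ is a Radon measure on $\R_+^d\setminus\{0\}$, and $\B^K\to\B^\infty$ vaguely in probability. The point process of the mutation configurations, divided by $s_K$, converges in law to a Poisson process with intensity $\theta\B^\infty$.
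\end{theorem}

\begin{theorem}[No collapse of structure]\label{thm:lim}
Fix $d$ and $\beta$, and fix $c$ in the critical regime. In both regimes the map $(\alpha,W)\mapsto\B^\infty$ is injective.
\end{theorem}

\subsection{Proof strategy for the main results}
The expected spectrum is the first marginal of a measure $\Gamma$ on the cube $[0,1]^d$ of allele frequencies. Given the ghost frequencies $y=(x_2,\dots,x_d)$, the density of $\Gamma$ near $x_1=0$ should behave like $x_1^{b(y)-1}$, where $b(y)=\sum_{j\ge2}b_jx_j$. The observed spectrum is thus a superposition of powers. The proof of Theorem~\ref{thm:main} has three parts.

(1) The weights of this superposition form a distribution $J$ on the line, which the data determine.

(2) Up to integer shifts, $J$ is singular only at the exponents $b_S$. These come from the corners of the cube, where the allele is fixed in the ghosts of $S$ and absent elsewhere. Near a corner the frequencies behave like a multi-type Feller diffusion with immigration, and this yields a two-term expansion of the singularity.

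(3) The positions of the singularities give $d$ and the $b_j$. Their orders give $M_{j1}$ and $M_{jk}+M_{kj}$. Their logarithmic corrections give the directions of migration and the colony sizes.

\section{The frequency measure and its exponents}\label{sec:exp}

In this section the model is arbitrary. A smooth function on a cube is the restriction of a smooth function on the whole space, and all norms are taken on the cube.

\subsection{The frequency measure}
The stepping-stone diffusion $X$ on $[0,1]^d$ has generator
\[
\A=\sum_i\Bigl(\frac{\alpha_i}2x_i(1-x_i)\partial_i^2+(Wx)_i\partial_i\Bigr).
\]
We use its duality with the structured coalescent \cite{Shi} in the following form. Paint each block present in colony $j$ at time $t$ with probability $x_j$, independently. Then the painted leaves have configuration $\mathbf k$ with probability $\E_x\,p_{\mathbf n,\mathbf k}(X_t)$, where
\[
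p_{\mathbf n,\mathbf k}(x)=\prod_i\binom{n_i}{k_i}x_i^{k_i}(1-x_i)^{n_i-k_i}.
\]
The measure below is the symmetrized intensity of the Poisson random field of \cite{SH}, in its structured version. Let $\varpi(x)=|x|(d-|x|)$, which vanishes only at $0$ and $\one$.

\begin{lemma}\label{lem:Gamma}
There is a positive measure $\Gamma$ on $[0,1]^d\setminus\{0,\one\}$ such that:
\begin{itemize}
\item[(a)] $\int\varpi\,d\Gamma<\infty$;
\item[(b)] $\int\A u\,d\Gamma=0$ for every smooth $u$ vanishing near $0$ and $\one$;
\item[(c)] the support of $\Gamma$ contains every corner of the cube other than $0$ and $\one$;
\item[(d)] the first marginal of $\Gamma$, restricted to $(0,1)$, is determined by $(\ell_n)_{n\ge2}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $G_\eta=\eta^{-1}\int_0^\infty\mathbb P_{\eta\one}(X_t\in\cdot)\,dt$ on $[0,1]^d\setminus\{0,\one\}$, and let $\mathbf k\notin\{0,\mathbf n\}$. Given the coalescent, the probability of painting the configuration $\mathbf k$ is $\eta$ times the number of blocks with that configuration, plus $O(\eta^2)$. It is zero once a single block remains, which happens after a time of finite mean. Hence
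\[
\int p_{\mathbf n,\mathbf k}\,dG_\eta\longrightarrow\E B_{\mathbf n}(\mathbf k)\qquad(\eta\to0).
\]
These polynomials span all polynomials vanishing at $0$ and $\one$. So $\varpi G_\eta$ converges weakly on the cube. Remove the two corners from the limit and divide by $\varpi$ to get a measure $G$. Then $\int u\,dG_\eta\to\int u\,dG$ for every smooth $u$ vanishing to second order at $0$ and $\one$. Let $\Gamma$ be the sum of $G$ and its image under $x\mapsto\one-x$. This reflection preserves $\A$, and (a) is clear.

By duality, $\E_{\eta\one}\varpi(X_t)\to0$ as $t\to\infty$. For $u$ as in (b), Dynkin's formula therefore gives $\int\A u\,dG_\eta=-u(\eta\one)/\eta$, which is zero for small $\eta$. This proves (b).

For (c), let $v$ be such a corner, and take $\mathbf n=m\one$ and $\mathbf k=mv$ with $m\ge2$. In a state with $j$ blocks, two of which share a colony, the next event is a merger with probability at least $\max(1/C,1-C/j)$. So with probability at least $m^{-C'}$, no migration occurs before each colony holds a single block. From there, with positive probability, the blocks of the colonies $i$ with $v_i=1$ merge before any other merger. Thus $\int p_{\mathbf n,\mathbf k}\,dG=\E B_{\mathbf n}(\mathbf k)\ge C''m^{-C'}$ with $C''>0$. If $G$ vanished near $v$, this integral would be exponentially small in $m$.

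For (d), note that $\int(1-x_1^n-(1-x_1)^n)\,dG_\eta\to\ell_n$. These polynomials span all polynomials in $x_1(1-x_1)$ without constant term. So the $\ell_n$ determine $\int(x_1(1-x_1))^k\,d\Gamma$ for all $k\ge2$. The marginal is symmetric about $1/2$, so these moments determine it on $(0,1)$.
\end{proof}

\subsection{Expansion at low frequencies}
Multiplying $\A$ by $2/\alpha_1$ does not affect Lemma~\ref{lem:Gamma}. From now on, therefore,
\[
\A=\sum_iN_i^{-1}\bigl(x_i(1-x_i)\partial_i^2+(Mx)_i\partial_i\bigr),\qquad N_i=\alpha_1/\alpha_i .
\]
Write $y=(x_2,\dots,x_d)$, $b=b(y)=\sum_{j\ge2}b_jx_j$ and $b_*=\sum_{j\ge2}b_j$. For $d=1$ the variable $y$ is absent and $b=0$.

Fix a smooth $\chi:[0,1]\to[0,1]$ equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,1]$. Set
\[
\br u=\int\chi(x_1)\bigl(u(x)-u(0)\bigr)\,\Gamma(dx).
\]
Then $|\br u|\le C\|u\|_{C^1}$. By Lemma~\ref{lem:Gamma}, the functional $u\mapsto\int\A(\chi u)\,d\Gamma$ is a distribution of order at most $3$ supported at $0$. Commuting $\A$ and $\chi$ gives constants $a_\gamma$ such that
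\begin{equation}\label{eq:stat}
\br{\A u}=\sum_{|\gamma|\le3}a_\gamma\partial^\gamma u(0)+O\bigl(\|u\|_{C^1(\{x_1\ge1/4\})}\bigr).
\end{equation}

Let $\tau\in(0,\frac12)$ and $z=x_1/\tau$. Define
\begin{align*}
\Lg&=-z\partial_z^2+(z-b)\partial_z,\\
\C_0&=-z^2(\partial_z-1)^2-b_*z(\partial_z-1)
+\sum_{j\ge2}N_j^{-1}\Bigl(x_j(1-x_j)\partial_j^2+\Bigl(\tau zM_{j1}+\sum_{k\ge2}M_{jk}x_k\Bigr)\partial_j\Bigr).
\end{align*}
Let $\C=\tau^b\C_0\tau^{-b}$; this is $\C_0$ with $\partial_j$ replaced by $\partial_j-b_j\log\tau$ for $j\ge2$. For a function $U(\tau,z,y)$, direct differentiation gives
\begin{align}
\A(e^{-z}U)&=\tau^{-1}(z\partial_z^2+b\partial_z)(e^{-z}U)+e^{-z}\C_0U,\label{eq:conj0}\\
\tau(\partial_\tau-\A)(\tau^{-b}e^{-z}U)&=\tau^{-b}e^{-z}(\tau\partial_\tau+\Lg-\tau\C)U.\label{eq:conj}
\end{align}
In \eqref{eq:conj}, $\partial_\tau$ is taken at fixed $x$ on the left and at fixed $z$ on the right.

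On the monomials $\tau^kz^q(\log\tau)^l$, the operator $\tau\partial_\tau+\Lg$ is triangular with diagonal entries $k+q$. It is therefore invertible on polynomials in $(\tau,z,\log\tau)$ that are divisible by $\tau$, and the inverse has coefficients polynomial in $b$. For a smooth function $\psi(y)$, define
\[
U_0=\psi,\qquad U_{k+1}=(\tau\partial_\tau+\Lg)^{-1}\tau\C U_k .
\]
Then $U_k$ is a polynomial in $(\tau,z,\log\tau)$ divisible by $\tau^k$. Its coefficients are differential operators applied to $\psi$.

We write $\Pi(\tau;\psi)$ for any finite sum of terms $\tau^k(\log\tau)^l$, $k\in\Z$, $l\geq0$, whose coefficients are linear combinations of derivatives of $\psi$ at $y=0$. The integer $m$ below may change from line to line, but it never depends on $\psi$ or $\tau$.

\begin{lemma}\label{lem:h}
There is a distribution $h$ on $[0,1]^{d-1}$ with the following properties.
\begin{itemize}
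\item[(a)] If $\psi$ vanishes near $0$ and $n>b_*+3$, then
\[
h(\psi)=\lim_{\tau\to0}\Bigl\langle\tau^{-b}e^{-z}\sum_{k<n}U_k\Bigr\rangle .
\]
\item[(b)] For every polynomial $p(z)$ and every $L>0$, there are a smooth function $\bar p(y)$ and finitely many differential operators $P_{kl}$ in $y$, with smooth coefficients, such that
\[
\br{e^{-z}p\psi}=h(\tau^b\bar p\psi)+\sum_{k\ge1,\,l\ge0}\tau^k(\log\tau)^l\,h(\tau^bP_{kl}\psi)+\Pi(\tau;\psi)+O(\tau^L\|\psi\|_{C^m}).
\]
One has $\bar p=1$ for $p=1$, and $\bar p=b$ for $p=z$.
\item[(c)] If $\psi$ vanishes near $0$, then
\[
h(\psi)=\br{\tau^{-b}e^{-z}\psi}+O(\tau^{1/2}\|\psi\|_{C^m}).
\]
In particular, $h$ is a positive measure away from $0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $u=\tau^{-b}e^{-z}\sum_{k<n}U_k$. By \eqref{eq:conj},
\[
(\partial_\tau-\A)u=-\tau^{-b}e^{-z}\C U_{n-1}.
\]
The $C^1$ norm of this function is $O(\tau^{n-b_*-2}|\log\tau|^m\|\psi\|_{C^m})$. Since $b(0)=0$, formula \eqref{eq:stat} gives $\br{\A u}=\Pi(\tau;\psi)+O(e^{-1/(5\tau)}\|\psi\|_{C^m})$. Integrating $\frac d{d\tau}\br u=\br{(\partial_\tau-\A)u}+\br{\A u}$, we obtain
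\begin{equation}\label{eq:forward}
\Bigl\langle\tau^{-b}e^{-z}\sum_{k<n}U_k\Bigr\rangle=h(\psi)+\Pi(\tau;\psi)+O(\tau^{n-b_*-2}\|\psi\|_{C^m}).
\end{equation}
Here $h(\psi)$ is the constant of integration when $\Pi$ is chosen without constant term, and $|h(\psi)|\le C\|\psi\|_{C^m}$. Increasing $n$ changes the left side by $o(1)$, so $h$ does not depend on $n$. This proves (a).

For (b), observe that $e^z(z\partial_z^2+b\partial_z)(e^{-z}z^q)$ is a monic polynomial of degree $q+1$, equal to $z-b$ when $q=0$. Hence
\[
e^{-z}p=e^{-z}\bar p+(z\partial_z^2+b\partial_z)(e^{-z}p_1),
\]
where $\bar p$ and the coefficients of the polynomial $p_1(z)$ are polynomials in $b$. By \eqref{eq:conj0} and \eqref{eq:stat},
\[
\br{e^{-z}p\psi}=\br{e^{-z}\bar p\psi}-\tau\br{e^{-z}\C_0(p_1\psi)}+\Pi(\tau;\psi)+O(\tau^L\|\psi\|_{C^m}).
\]
To treat the first term on the right, fix $\tau$ and apply \eqref{eq:forward} to the function $\tau^b\bar p\psi$, with $n>L+b_*+3$. Its $C^m$ norm is $O(|\log\tau|^m\|\psi\|_{C^m})$. We find that $\br{e^{-z}p\psi}-h(\tau^b\bar p\psi)$ equals $\Pi(\tau;\psi)+O(\tau^L\|\psi\|_{C^m})$ plus a finite sum of terms
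\[
\tau^k(\log\tau)^l\br{e^{-z}z^qP\psi},\qquad k\ge1,
\]
where the $P$ are differential operators in $y$. Apply the same identity to each of these terms, and repeat until all the remaining ones have $k\ge L+2$. Those are $O(\tau^L\|\psi\|_{C^m})$, which proves (b).

For (c), apply (b) with $p=1$ and $L=b_*+1$ to the function $\tau^{-b}\psi$. The terms with $k\ge1$ and the remainder are all $O(\tau|\log\tau|^m\|\psi\|_{C^m})$.
\end{proof}

\subsection{The exponent distribution}
By Lemma~\ref{lem:Gamma}(d), the sequence $(\ell_n)$ determines the function
\[
F(\tau)=\br{ze^{-z}}=\int\chi(x_1)\,\frac{x_1}\tau\,e^{-x_1/\tau}\,\Gamma(dx).
\]
Lemma~\ref{lem:h}(b), with $p=z$ and $\psi=1$, says that $F(\tau)=J_L(\sigma\mapsto\tau^\sigma)+O(\tau^L)$. Here $J_L$ is the real, compactly supported distribution on $\R$ given by
\begin{equation}\label{eq:J}
J_L(\varphi)=h\bigl(b\,\varphi(b)\bigr)+\sum_{k\ge1,\,l\ge0}h\bigl(\varphi^{(l)}(b+k)\,P_{kl}1\bigr)+\sum_{k\in\Z,\,l\ge0}a_{kl}\,\varphi^{(l)}(k),
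\end{equation}
where the $a_{kl}$ are constants and both sums are finite.

\begin{lemma}\label{lem:J}
The restriction of $J_L$ to $(-\infty,L)$ is determined by $F$.
\end{lemma}

\begin{proof}
Let $T$ be a compactly supported distribution such that $T(e^{-s\sigma})=O(e^{-Ls})$ as $s\to+\infty$. The function $s\mapsto e^{Ls}T(e^{-s\sigma})$ is entire of exponential type. It is polynomially bounded on the imaginary axis and bounded on the positive real axis. By the Phragm\'en--Lindel\"of principle in two quadrants, it is polynomially bounded on $\{\re s\ge0\}$. The Paley--Wiener--Schwartz theorem \cite[Thm.~7.3.1]{Hor} then shows that $T$ is supported in $[L,\infty)$. Apply this to the difference of two representations of $F$.
\end{proof}

These restrictions are consistent and define a distribution $J$ on $\R$, which we call the \emph{exponent distribution}. It is determined by $(\ell_n)_{n\ge2}$. Since frequencies bounded away from zero contribute exponentially little to $F$, it depends on rare variants only.

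\section{Singularities of the exponent distribution}\label{sec:sing}

For $S\subseteq\{2,\dots,d\}$, let $\eps_j=-1$ if $j\in S$ and $\eps_j=1$ otherwise; in particular $\eps_1=1$. When all $b_j$ are positive, put $\nu_1=0$ and $\nu_j=N_j/b_j$ for $j\ge2$, and define
\begin{equation}\label{eq:inv}
\begin{gathered}
c_i=\sum_{j:\,\eps_j\ne\eps_i}M_{ij}=-\tfrac12\eps_i(M\eps)_i,\qquad R_{ij}=\frac{\eps_i\eps_jM_{ij}c_j}{N_j},\\
\kappa_S=\sum_{i\ge2}c_i,\qquad \Lambda_S=\sum_{i\ge2}\sum_{j\ge1}R_{ij}(\eps_j\nu_j-\eps_i\nu_i).
\end{gathered}
\end{equation}
Note that $c_1=b_S$. For example, if $d=2$ and $S=\{2\}$, then $\kappa_S=M_{21}$ and $\Lambda_S=-M_{21}N_2$.

\begin{proposition}\label{prop:sing}
\begin{itemize}
\item[(a)] For every model, $J$ is smooth outside the set
\[
\Z\cup\{b_S+k:\ S\subseteq\{2,\dots,d\},\ k\in\mathbb N_0\}.
\]
\item[(b)] Assume that all $b_j$ are positive and that (G2) holds, and let $S\neq\emptyset$. Let $\varphi$ be smooth, supported close enough to $b_S$, and equal to $1/\sigma$ near $b_S$. Then there is a constant $C_S\ne0$ such that, as $\omega\to+\infty$,
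\[
J(\varphi e^{-\ii\omega\sigma})=C_S\,e^{-\ii\omega b_S}\,\omega^{-\kappa_S}\Bigl(1+\ii\Lambda_S\frac{\log\omega}\omega+O\Bigl(\frac1\omega\Bigr)\Bigr).
\]
In particular, $J$ is not smooth at $b_S$.
\end{itemize}
\end{proposition}

\subsection{The skeleton of the proof}
The proposition follows from two lemmas. The first says that only small neighbourhoods of the corners contribute. Put
\[
a(y)=\sum_{j\ge2}N_j^{-1}b_j^2\,x_j(1-x_j).
\]
We write $O(\omega^{-\infty})$ for a quantity that is $O(\omega^{-n})$ for every $n$.

\begin{lemma}[Away from the corners]\label{lem:osc}
Let $(\psi_\omega)_{\omega\ge2}$ be smooth functions of $y$ that vanish on a fixed neighbourhood of $0$. Assume that on the support of $\psi_\omega$
\[
a\ge\omega^{-7/8},\qquad x_j(1-x_j)\le Ca\quad(j\ge2),\qquad|\partial^\gamma\psi_\omega|\le C_\gamma a^{-|\gamma|}\quad\text{for all }\gamma,
\]
with constants independent of $\omega$. Then $h(e^{-\ii\omega b}\psi_\omega)=O(\omega^{-\infty})$.
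\end{lemma}

The second lemma describes the corner indexed by $S\ne\emptyset$. We use the local coordinates $\xi_i=1-x_i$ for $i\in S$ and $\xi_i=x_i$ for $i\notin S$. Fix a smooth function $\psi_S(y)\ge0$ that equals $1$ near the corner and is supported where $\xi_j\le\frac12$ for all $j\ge2$. For $\rho=(\rho_j)_{j\ge2}$, set $t_1=0$ and $t_j=N_j/\rho_j$, and define, with principal branches,
\[
\Phi(\rho)=\prod_{j\ge2}t_j^{c_j}\,\Bigl(1+\sum_{i\ge2}\sum_{j\ge1}R_{ij}(t_j-t_i)\log t_i\Bigr).
\]

\begin{lemma}[At a corner]\label{lem:corner}
There is $A>0$ such that, for every $C>1$,
\[
h\bigl(\psi_S\,e^{-\sum_{j\ge2}\rho_j\xi_j}\bigr)=A\,\Phi(\rho)+O(\omega^{-\kappa_S-1})
\]
uniformly over the $\rho$ with $\re\rho_j\ge\omega^{3/4}$ and $\omega/C\le|\rho_j|\le C\omega$ for all $j\ge2$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:sing}]
If $a(y)=0$, then $b(y)$ is one of the numbers $b_S$; also $b(0)=b_\emptyset$. Let $\varphi$ be supported near a point outside the set in (a). By \eqref{eq:J}, $J(\varphi e^{-\ii\omega\sigma})$ is a finite sum of terms $\omega^le^{-\ii\omega k}h(e^{-\ii\omega b}\psi)$, where each $\psi$ is a fixed function supported in $\{a>0\}$. Lemma~\ref{lem:osc} shows that this is $O(\omega^{-\infty})$. Since $J$ is real, the same holds for negative frequencies, and (a) follows.

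Now consider (b). By (G2), $b_S$ is not an integer, and $b_S-k$ is not a subset sum for any $k\ge1$. So the terms of \eqref{eq:J} with $k\geq1$ are again $O(\omega^{-\infty})$, and the last sum vanishes. Moreover, the support of $b\,\varphi(b)-\psi_S$ contains no corner. Hence
\[
J(\varphi e^{-\ii\omega\sigma})=h(\psi_Se^{-\ii\omega b})+O(\omega^{-\infty}).
\]

Let $\lambda=\omega^{3/4}$ and $Y'=\sum_{j\ge2}\xi_j$. Fix an integer $L\ge8(\kappa_S+1)$, and put $\zeta=(1-e^{-\lambda Y'})^L$. On the support of $\psi_S$ we have $a\asymp Y'$ and $|\partial^\gamma\zeta|\le C_\gamma (Y')^{-|\gamma|}$. Split $\psi_S\zeta$ by a smooth cutoff at $Y'\asymp\omega^{-7/8}$. Lemma~\ref{lem:osc} applies to the outer part. The inner part is bounded by $C\omega^{-L/8}\psi_S$, and $h$ is a positive measure there. Thus
\[
h(\psi_S\zeta e^{-\ii\omega b})=O(\omega^{-\kappa_S-1}).
\]

It remains to treat $1-\zeta$, which is a combination of exponentials. We have $b=b_S+\sum_{j\ge2}\eps_jb_j\xi_j$. Put $\rho^0_j=\ii\omega\eps_jb_j$. Lemma~\ref{lem:corner} gives
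\[
e^{\ii\omega b_S}\,h\bigl(\psi_S(1-\zeta)e^{-\ii\omega b}\bigr)=A\sum_{k=1}^L(-1)^{k-1}\binom Lk\Phi(\rho^0+k\lambda\one)+O(\omega^{-\kappa_S-1}).
\]
The function $\Phi$ is holomorphic and $O(\omega^{-\kappa_S})$ on a polydisc of radius $\asymp\omega$ around $\rho^0$. Its $L$-th difference with step $\lambda\one$ is therefore $O(\omega^{-\kappa_S-L/4})$, and the sum equals $\Phi(\rho^0)+O(\omega^{-\kappa_S-1})$. At $\rho^0$ we have $t_j=\eps_j\nu_j/(\ii\omega)$ and $\log t_j=-\log\omega+O(1)$ for $j\ge2$. Substituting these values in $\Phi$ proves (b).
\end{proof}

\subsection{On the proof of Lemma~\ref{lem:osc}}
The idea is to resum the series $\sum_kU_k$ so that the damping of a fast oscillation becomes visible.

\begin{proof}[Proof of Lemma~\ref{lem:osc}]
Put $T=a\omega^2\tau$ and $D_j=\partial_j-b_j\log\tau-T\,\partial_ja/a$. Let $\C_1$ be $\C_0$ with $\partial_j$ replaced by $D_j-\ii\omega b_j$ for $j\ge2$, and let $\N=T+\tau\C_1$. Then
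\[
(\tau\partial_\tau+\Lg-\tau\C)(e^{-\ii\omega b-T}V)=e^{-\ii\omega b-T}(\tau\partial_\tau+\Lg-\N)V .
\]
By the definition of $a$, the term $T$ cancels the contribution of $(\ii\omega b_j)^2$. The second-order terms in $y$ thus leave
\[
\tau\sum_{j\ge2}N_j^{-1}x_j(1-x_j)(D_j^2-2\ii\omega b_jD_j).
\]

Let $\Sy_k$ be the class of families, indexed by $\omega$, of finite sums of terms
\[
T^pz^q(\log\tau)^l\,v(y),\qquad p\ge k,\qquad|\partial^\gamma v|\le C_\gamma(a\omega)^{-k}a^{-|\gamma|},
\]
where $v$ is supported in the support of $\psi_\omega$. The degrees and the constants must not depend on $\omega$. The class $\Sy_k$ is preserved by $aD_j$ and $\partial_z$. It is also preserved by multiplication by $z$, $\tau$, $1/\omega$, $1/(a\omega)$, $x_j(1-x_j)/a$ and fixed smooth functions of $y$.

Each term of $\N$ is $\tau\omega$ times a composition of these operations. For instance,
\[
\tau x_j(1-x_j)D_j^2=\tau\omega\cdot\frac1{a\omega}\cdot\frac{x_j(1-x_j)}a\,(aD_j-\partial_ja)(aD_j).
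\]
Since $\tau\omega=T/(a\omega)$, the operator $\N$ maps $\Sy_k$ into $\Sy_{k+1}$. We may therefore define
\[
V_0=\psi_\omega\in\Sy_0,\qquad V_{k+1}=(\tau\partial_\tau+\Lg)^{-1}\N V_k\in\Sy_{k+1}.
\]
For $n>b_*+3$, set $u=\tau^{-b}e^{-z-\ii\omega b-T}\sum_{k<n}V_k$. We compare $\br u$ at $\tau=0$ and at $\tau=1/\omega$.

First fix $\omega$ and expand $e^{-T}$ in powers of $\tau$. The function $e^{-\ii\omega b-T}\sum_{k<n}V_k$ solves $(\tau\partial_\tau+\Lg-\tau\C)U=0$ modulo $\tau^n$, and its term of order $\tau^0$ is $e^{-\ii\omega b}\psi_\omega$. Since $\tau\partial_\tau+\Lg$ is injective on positive orders, it agrees modulo $\tau^n$ with the series $\sum_kU_k$ built from $e^{-\ii\omega b}\psi_\omega$. By Lemma~\ref{lem:h}(a),
\[
\br u\to h(e^{-\ii\omega b}\psi_\omega)\qquad(\tau\to0).
\]
At $\tau=1/\omega$ we have $T\ge\omega^{1/8}$ on the support of $u$, so $\br u=O(\omega^{-\infty})$.

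In between, $u$ vanishes near $y=0$, and \eqref{eq:stat} shows that $\br{\A u}=O(\omega^{-\infty})$ uniformly in $\tau\le1/\omega$. Also, since $\N V_{n-1}\in\Sy_n$,
\begin{align*}
\tau|(\partial_\tau-\A)u|=\tau^{-b}e^{-z-T}|\N V_{n-1}|
&\le C\tau^{-b_*}|\log\tau|^m\,\omega^{-n/8}\min(1,T)^n\\
&\le C\tau\,|\log\tau|^m\,\omega^{2b_*+2-n/8}.
\end{align*}
The measure $\chi\Gamma$ is finite on a fixed set containing the support of $u$. Integrating $\frac d{d\tau}\br u$ over $(0,1/\omega)$ gives $h(e^{-\ii\omega b}\psi_\omega)=O(\omega^{2b_*+2-n/8})$. As $n$ is arbitrary, the lemma follows.
\end{proof}

\subsection{On the proof of Lemma~\ref{lem:corner}}
In the coordinates $\xi$,
\[
\A=\sum_iN_i^{-1}\Bigl(\xi_i(1-\xi_i)\partial_{\xi_i}^2+\Bigl(c_i+\sum_j\eps_i\eps_jM_{ij}\xi_j\Bigr)\partial_{\xi_i}\Bigr).
\]
Without the terms $\xi_i^2\partial_{\xi_i}^2$ and $\xi_j\partial_{\xi_i}$, this is the generator of independent Feller diffusions with immigration. We treat those terms as a perturbation on the Laplace side.

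Let $\mu=\chi\psi_S\Gamma$, which is a finite measure. For $t\in\mathbb C^d$ with all $\re t_i>0$, define
\[
g(t)=\prod_it_i^{-c_i}\int\exp\Bigl(-\sum_i\frac{N_i\xi_i}{t_i}\Bigr)\,d\mu .
\]
On the exponential, the operator $\vartheta_i=t_i\partial_{t_i}$ acts as multiplication by $N_i\xi_i/t_i$, and $\vartheta_i(\vartheta_i+1)$ acts as multiplication by $(N_i\xi_i/t_i)^2$. Apply Lemma~\ref{lem:Gamma}(b) to $\chi\psi_S$ times the exponential. With $D=\sum_i\partial_{t_i}$, we obtain
\begin{equation}\label{eq:transport}
\begin{gathered}
Dg=\Rr g+\mathrm{err},\\
\Rr=\sum_i\frac{(\vartheta_i+c_i)(\vartheta_i+c_i+1)}{N_i}+\sum_{i,j}\frac{\eps_i\eps_jM_{ij}}{N_j}\,\frac{t_j}{t_i}\,(\vartheta_j+c_j).
\end{gathered}
\end{equation}
The error comes from the derivatives of $\chi\psi_S$, which vanish near the corner. For bounded $t$, the error and each of its derivatives are at most a power of $\max_i|t_i|^{-1}$ times $\exp(-\delta\min_i\re t_i^{-1})$, for some $\delta>0$. It is therefore negligible to all orders in every region used below. Finally, put
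\[
g_1(t)=\sum_{i,j}R_{ij}(t_j-t_i)\log t_i .
\]
Then $\Rr1-Dg_1$ is a constant.

\begin{proof}[Proof of Lemma~\ref{lem:corner}]
\emph{Step 1: $g(s\one)$ has a limit $A\in(0,\infty)$ as $s\downarrow0$.}
Let $Y=\sum_iN_i\xi_i$ and $H_k(s)=\int(Y/s)^ke^{-Y/s}\,d\mu$. For a function of $Y$ we have $\A f(Y)=q_2f''(Y)+q_1f'(Y)$. On the support of $\mu$,
\[
Y/2\le q_2\le Y,\qquad q_2=Y+O(Y^2),\qquad q_1=|c|+O(Y).
\]
Apply Lemma~\ref{lem:Gamma}(b) with $f=e^{-Y/s}$ and with $f=Ye^{-Y/s}$, each multiplied by $\chi\psi_S$. Up to errors $O(e^{-\delta/s})$, we get
\[
H_1\le CH_0,\qquad H_2\le C(H_0+H_1),\qquad |H_1-|c|H_0|\le Cs(H_1+H_2).
\]
Since $g(s\one)=s^{-|c|}H_0(s)$ and $sH_0'=H_1$, it follows, after decreasing $\delta$, that
\[
\Bigl|\frac d{ds}g(s\one)\Bigr|\le Cg(s\one)+Ce^{-\delta/s}.
\]
By Gronwall's lemma, the limit $A$ exists and is finite. If $A=0$, the same lemma gives $H_0(s)=O(e^{-\delta/s})$, so that $\mu$ vanishes near the corner. This contradicts Lemma~\ref{lem:Gamma}(c).

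\smallskip
\emph{Step 2: expansion in cones.}
Consider the convex cones $\{t:\re t_i>\max_j|t_j|/E\text{ for all }i\}$, $E>1$. They are stable under $t\mapsto t+s\one$ for $s\ge0$. In this step an estimate is meant to hold on the bounded parts of every such cone. By Cauchy's inequalities, a bound $O(|t|^e)$ for a holomorphic function implies the bound $O(|t|^{e-|\gamma|})$ for its derivative of order $\gamma$. In particular $\Rr$ preserves such bounds. We use the identity
\begin{equation}\label{eq:char}
\partial^\gamma f(t)=\partial^\gamma f(t+s_0\one)-\int_0^{s_0}\partial^\gamma Df(t+s\one)\,ds .
\end{equation}

Step 1 gives $g=O(1)$, and hence $Dg=O(1)$ by \eqref{eq:transport}. Then \eqref{eq:char} with $s_0=1$ gives $\nabla g=O(1+|\log|t||)$. Therefore $g=A+O(|t|^{1/2})$. Now let $f=g-A-Ag_1$. It satisfies
\begin{equation}\label{eq:f}
Df=\Rr(f+Ag_1)+\mathrm{const}+\mathrm{err}.
\end{equation}
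Since $f+Ag_1=O(|t|^{1/2})$, we get $\nabla Df=O(|t|^{-1/2})$. By \eqref{eq:char}, $\nabla f=O(1)$, and so
\begin{equation}\label{eq:cone}
f=O(|t|).
\end{equation}

\emph{Step 3: transport out of the cones.}
Let $L$ be a large constant, and define $t^0$ by
\[
t^0_1=\omega^{-L},\qquad t^0_j=\frac{N_j}{\rho_j+\eps_jb_j\log t^0_1}\quad(j\ge2).
\]
Consider the segment $I=\{t^0+s\one:0\le s\le1/\omega\}$. On $I$ we have $\omega^{-L}\le t_1\le2/\omega$. For $j\ge2$ we have $|t_j|\asymp1/\omega$ and $|t_j|/\re t_j\le C\omega^{1/4}$. In particular $\re t_i^{-1}\ge\omega^{3/4}/C$ for all $i$. Say that a function $\phi$ has \emph{order} $e$ if, for every $\gamma$,
\[
|\partial^\gamma\phi(t)|\le C_\gamma\,\omega^{e+|\gamma|/4}\prod_i|t_i|^{-\gamma_i}\qquad(t\in I).
\]
Differentiating under the integral sign shows that $g$ has some finite order, because each power of $N_i\xi_i/t_i$ costs at most a factor $C\omega^{1/4}$. The function $g_1$ has order $-3/4$. So $f$ has finite order, say $e$.

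The operator $\Rr$ involves at most two factors $\vartheta_i$. Its coefficients, and their derivatives under the $\vartheta_i$, are $O(1/(\omega t_1))$ on $I$. Moreover,
\[
\int_0^{1/\omega}\frac{ds}{\omega(t^0_1+s)}=O\Bigl(\frac{\log\omega}\omega\Bigr).
\]
The end point $t^0+\omega^{-1}\one$ lies in a fixed cone, where \eqref{eq:cone} and Cauchy's inequalities apply. Insert \eqref{eq:f} in \eqref{eq:char}, integrate from $t\in I$ to the end point, and use $|t_i+s|\ge|t_i|$. We find that $f$ has order $\max(e-\frac14,-1)$. After finitely many repetitions, $f$ has order $-1$. Thus
\begin{equation}\label{eq:g0}
g(t^0)=A\bigl(1+g_1(t^0)\bigr)+O(1/\omega).
\end{equation}

\emph{Step 4: conclusion.}
Apply Lemma~\ref{lem:h}(c) with $\tau=t^0_1$. Since $b=c_1+\sum_{j\ge2}\eps_jb_j\xi_j$ and $N_1=1$,
\[
h\bigl(\psi_Se^{-\sum_j\rho_j\xi_j}\bigr)=g(t^0)\prod_{j\ge2}(t_j^0)^{c_j}+O(\omega^{m-L/2}).
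\]
Choose $L$ so that the error is $O(\omega^{-\kappa_S-1})$. Write $t_j=N_j/\rho_j$ for $j\ge2$, and $t_1=0$. As $R_{1j}=\eps_jb_jc_j/N_j$ for $j\ge2$, we have
\begin{align*}
\prod_{j\ge2}(t_j^0)^{c_j}&=\prod_{j\ge2}t_j^{c_j}\,\Bigl(1-\log t^0_1\sum_{j\ge2}R_{1j}t_j+O(\omega^{-3/2})\Bigr),\\
g_1(t^0)&=\log t_1^0\sum_{j\ge2}R_{1j}t_j+\sum_{i\ge2}\sum_{j\ge1}R_{ij}(t_j-t_i)\log t_i+O(\omega^{-3/2}).
\end{align*}
The terms in $\log t_1^0$ cancel in the product, and \eqref{eq:g0} gives the lemma.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Assume first that $\ell_n(\m)=\ell_n(\m')$ for all $n\ge2$. By Lemma~\ref{lem:J}, the two models have the same exponent distribution $J$. Primes refer to $\m'$.

\subsection{The number of colonies}
Let $\Sigma$ be the set of non-integer points at which $J$ is not smooth. Proposition~\ref{prop:sing}, applied to $\m$, shows that $\Sigma$ meets exactly $2^{d-1}-1$ classes modulo $1$. The least elements of $\Sigma$ in these classes are the numbers $b_S$, $S\ne\emptyset$.

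If exactly $e$ of the $b'_j$ are positive, Proposition~\ref{prop:sing}(a) shows that $\Sigma$ meets at most $2^e-1$ classes. When $d'\le d$, this forces $e=d'-1=d-1$, and it forces (G2) for $\m'$. So under either assumption of the theorem, all $b_j'$ are positive and $\m'$ satisfies (G2).

Proposition~\ref{prop:sing}(b) now applies to $\m'$ as well. Therefore $d'=d$, and the two models have the same set of subset sums. This set determines the $b_j$ in increasing order: the next one is the least element that is not a subset sum of the previous ones. After relabelling the ghosts of $\m'$, we have $b'_j=b_j$ for all $j\ge2$. Comparing the two expansions in Proposition~\ref{prop:sing}(b) gives
\[
\kappa'_S=\kappa_S,\qquad\Lambda'_S=\Lambda_S\qquad\text{for all }S .
\]
For $S=\emptyset$ this holds because all four numbers vanish.

\subsection{The scaled migration matrix}
Regard $\kappa_S$ and $\Lambda_S$ as functions of $(\eps_2,\dots,\eps_d)\in\{\pm1\}^{d-1}$. Such a function has a unique expansion in square-free monomials. From \eqref{eq:inv},
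\begin{align}
-2\kappa_S&=\sum_{j\ge2}\eps_j(M\eps)_j,\label{eq:kappa}\\
-2\Lambda_S&=\sum_{i,j\ge2}\eps_i\eps_j\frac{M_{ij}}{b_j}(M\eps)_j-\sum_{j\ge1}p_j(M\eps)_j,
\qquad p_j:=\frac1{N_j}\sum_{i\ge2}\nu_iM_{ij}.\label{eq:Lambda}
\end{align}
Let $j,k\ge2$ be distinct. In \eqref{eq:kappa}, the coefficient of $\eps_j$ is $M_{j1}$, and that of $\eps_j\eps_k$ is $M_{jk}+M_{kj}$. In particular $r'_j=r_j$.

In \eqref{eq:Lambda}, a monomial of degree two can only come from the term $M_{j1}\eps_1=M_{j1}$ of $(M\eps)_j$ in the first sum. Hence the coefficient of $\eps_j\eps_k$ is
\[
r_jM_{kj}+r_kM_{jk}.
\]
By (G3), the two combinations determine $M_{jk}$ and $M_{kj}$. Thus $M'=M$.

\subsection{The colony sizes}
The first sum in \eqref{eq:Lambda} depends only on $M$. Hence $(p'-p)M\eps=0$ for all sign vectors with $\eps_1=1$, and these vectors span $\R^d$. As $M$ is an irreducible generator, $p'=p+s\pi$ for some $s\in\R$, where $\pi$ is a positive left null vector of $M$.

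For $j\ge2$, the definition of $p_j$ reads $\sum_{i\ge2}\nu_iM_{ij}=b_jp_j\nu_j$. So $(\nu_j)_{j\ge2}$ is a positive left null vector of the matrix
\[
(M_{ij})_{i,j\ge2}-\operatorname{diag}(b_jp_j).
\]
This matrix has nonnegative off-diagonal entries and is irreducible by (G1). Its Perron eigenvalue is therefore $0$. The same holds with $p'$ in place of $p$. The Perron eigenvalue is strictly decreasing in $s$, so $s=0$ and $p'=p$. Uniqueness of the Perron vector now shows that $\nu'$ is a multiple of $\nu$. Since $p_1=\sum_{i\ge2}\nu_iM_{i1}$ is positive and equals $p_1'$, we get $\nu'=\nu$, that is, $N'=N$.

We have shown that $(\alpha',W')=\lambda(\alpha,W)$ for some $\lambda>0$. Then $\ell_2(\m')=\ell_2(\m)/\lambda$, so $\lambda=1$.

\subsection{A finite sample suffices}
Conditioning on the first jump gives a finite linear system for the expected total branch lengths of all samples of size at most $n$. Its matrix is linear in $(\alpha,W)$. It is invertible for every model, because a single block is reached almost surely. So for a fixed number of colonies, $\ell_n=P_n/Q_n$ with polynomials $P_n,Q_n$, and $Q_n$ vanishes at no model.

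Fix $d$ and $d'$, and consider the polynomials
\[
P_n(\m)\,Q'_n(\m')-P'_n(\m')\,Q_n(\m),\qquad n\ge2,
\]
in the rates of both models. By Hilbert's basis theorem, the ideal they generate is generated by those with $n\le n_1(d,d')$, for some integer $n_1(d,d')$. Equality of $\ell_n$ up to this index therefore implies equality for all $n$. Taking $n_0(D)=\max_{d,d'\le D}n_1(d,d')$ completes the proof. \qed

\appendix
\section{Fast migration and large samples}\label{app}

In this appendix $\pi$ denotes the stationary distribution of $W$.

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
Let $f$ be continuous and supported in $\{\delta\le|x|\le R\}$. For large $K$ we have $Rs_K<n_K$, so the block containing the whole sample does not contribute, and
\[
\int f\,d\B^K=\int_0^\infty\sum_i\int f\,d\mu_i^K(t)\,dt .
\]
By the results of \cite{CMS} recalled in Section~\ref{sec:model}, the integral over $t\in[\eps,A]$ converges in probability to the corresponding integral for $u$. Let $Z^K(t)$ be the number of blocks at time $t$ with size in $[\delta s_K,Rs_K]$. As $Z^K\le n_K/(\delta s_K)\le CK$, the interval $[0,\eps]$ contributes $O(\eps)$. For the remaining part we prove that
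\begin{equation}\label{eq:tail}
\E\int_{A/K}^\infty Z^K(t)\,dt\le\frac CA+\frac CK .
\end{equation}

Let $m(t,\mathbf n)$ be the expected number of blocks at time $t$ for the sample $\mathbf n$. A state with $j$ blocks has merger rate at least $\frac12(\min_i\alpha_i)(j^2/d-j)$. Jensen's inequality then gives $m(t,\mathbf n)\le C(1+1/t)$, uniformly in $\mathbf n$ and $K$. By consistency,
\[
\phi_i(t,\mathbf n):=m(t,\mathbf n+e_i)-m(t,\mathbf n)
\]
is the probability that an additional leaf sampled in colony $i$ is still a singleton at time $t$. It is nonincreasing in $\mathbf n$.

Let $\mathbf P$ have independent Poisson coordinates with means $\lambda\pi_i$. Average the backward equation for $m$ over $\mathbf P$. The migration terms cancel by stationarity, leaving
\[
\partial_t\E\,m(t,\mathbf P)=-\sum_i\frac{\alpha_i}2\lambda^2\pi_i^2\,\E\,\phi_i(t,\mathbf P+e_i).
\]
For a large integer $q$ and $\lambda=q/2$, we have $\mathbf P+e_i\le q\one$ with probability at least $\frac12$. Integrating in time yields
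\begin{equation}\label{eq:ext}
\int_{t_0}^\infty\phi_i(t,q\one)\,dt\le\frac{C(1+1/t_0)}{q^2}.
\end{equation}

Now fix a leaf sampled in colony $i$. Independently of the coalescent, choose $q=\lfloor c_0K\rfloor$ other leaves uniformly from each colony. Suppose that the block of the fixed leaf has size at most $Rs_K$. Then the expected number of chosen leaves in this block is at most $CqRs_K/n_K$, which is at most $\frac12$ if $c_0$ is small. So the block has size at most $Rs_K$ at time $t$ with probability at most $2\phi_i(t,q\one)$. Summing over the leaves,
\[
\E Z^K(t)\le\frac{2n_K}{\delta s_K}\sum_i\phi_i(t,q\one)\le CK\sum_i\phi_i(t,q\one).
\]
Together with \eqref{eq:ext}, this proves \eqref{eq:tail}.

By Fatou's lemma, the bounds $O(\eps)$ and $O(1/A)$ also hold for the limit. Hence $\B^\infty$ is a Radon measure, and $\int f\,d\B^K\to\int f\,d\B^\infty$ in probability. For $f\ge0$, the Laplace functional of the point process of mutations equals $\E\exp(-\theta\int(1-e^{-f})\,d\B^K)$. It converges to that of the stated Poisson process.
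\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lim}]
By \eqref{eq:coag}, the functions $\rho_i(t)=\int(1-e^{-\lambda\cdot x})u_i(t,dx)$ solve
\[
\rho'=X(\rho),\qquad X_i(\rho)=(\rho W)_i-\tfrac12\alpha_i\rho_i^2,\qquad\rho(0)=z,
\]
with $z$ as in \eqref{eq:z}. For $z\in(0,\infty)^d$, define
\[
g_i(t,z)=\frac{\partial|\rho(t)|}{\partial z_i},\qquad\Psi_i(z)=\int_0^\infty g_i(t,z)\,dt .
\]
These functions depend only on $(\alpha,W)$. In both regimes,
\begin{equation}\label{eq:Psi}
\Psi_i(z)\,\frac{dz_i}{d\lambda_i}=\int x_ie^{-\lambda\cdot x}\,\B^\infty(dx).
\end{equation}
The large sampling regime shows that $g_i(t,\cdot)$ and $\Psi_i$ are Laplace transforms of positive measures. In particular they are nonnegative and nonincreasing in $z$.

A flow commutes with its own vector field, so
\begin{equation}\label{eq:flow}
\sum_iX_i(z)\,g_i(t,z)=\partial_t|\rho(t)| .
\end{equation}
Also $|\rho|'\le-(\min_i\alpha_i)|\rho|^2/(2d)$, so that $|\rho(t)|\le\min(|z|,C/t)$. At $z=s\pi$ we have $X_i(z)=-\frac12\alpha_is^2\pi_i^2$, and \eqref{eq:flow} gives
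\begin{equation}\label{eq:gtail}
\int_{t_0}^\infty g_i(t,s\pi)\,dt\le\frac C{s^2}\min\Bigl(s,\frac1{t_0}\Bigr).
\end{equation}
By monotonicity, $\Psi_i$ is finite on $(0,\infty)^d$, and hence analytic there. By \eqref{eq:Psi}, $\B^\infty$ determines $\Psi_i$ on an open set, and so everywhere. Integrating \eqref{eq:flow} gives
\begin{equation}\label{eq:pde}
\sum_iX_i(z)\,\Psi_i(z)=-|z| .
\end{equation}

Fix $v\in(0,\infty)^d$ and take $z=sv$ with $s\to\infty$. The function $\rho(t/s)/s$ solves the same equation with $W/s$ in place of $W$. Hence $g_i(t/s,sv)\to(1+\alpha_iv_it/2)^{-2}$ locally uniformly in $t$. The tails are controlled by \eqref{eq:gtail} and monotonicity, so
\[
s\,\Psi_i(sv)\longrightarrow\frac2{\alpha_iv_i}.
\]
This determines $\alpha$. If $(\alpha,W)$ and $(\alpha,W')$ have the same limit measure, subtract their equations \eqref{eq:pde} at $z=sv$ and let $s\to\infty$. We obtain
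\[
\sum_{i,j}\frac{w_{ji}-w'_{ji}}{\alpha_i}\,\frac{v_j}{v_i}=0\qquad\text{for all }v\in(0,\infty)^d .
\]
The constant function and the functions $v_j/v_i$, $j\ne i$, are linearly independent. Therefore $W'=W$.
\end{proof}

\end{document}
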